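# A Laurent Phenomenon for the Freudenthal Variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Laurent phenomenon algebra structure of rank 10 on the homogeneous coordinate ring of the Freudenthal variety $E_7/P_7$, continuing the sequence that Daisey and Ducat carried as far as the Cayley plane. The structure has $\mathrm{Dih}_{18}$-symmetry, every non-frozen spinor coordinate is a cluster variable, and positivity holds in every seed. This proves the existence and positivity parts of their conjecture. The structure has infinitely many seeds.

## 1 Introduction

### 1.1 Background

The Freudenthal variety $\mathcal V_7=E_7/P_7\subset\mathbb P^{55}$ is a Fano variety of dimension 27 and index 18. We write $\mathcal A_7$ for its homogeneous coordinate ring.

**The type $E$ sequence.** Lam and Pylyavskyy's *Laurent phenomenon algebras* (LPAs) [LP] allow arbitrary irreducible exchange polynomials in place of the binomials of a cluster algebra. For $4\le n\le7$, a Coxeter rotation permutes the spinor coordinates of $E_n/P_n$, and its outermost orbit cuts out an anticanonical divisor. With this orbit frozen, the coordinate ring is the $A_2$ cluster algebra for $n=4$. It is an LPA for $n=5$ by Ducat [Du], and for $n=6$ by the main theorem of Daisey and Ducat [DD].

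For $n=7$, Daisey and Ducat conjectured a positive LPA structure of rank 10 and finite type, but did not find a seed. The cluster structure of [GLS] on $\mathcal A_7$ uses a different divisor.

**Positivity.** For $n\le6$ positivity is checked by listing the seeds. General positivity theorems cover cluster algebras [LS, GHKK], generalised cluster algebras [BLM], and graph and linear LPAs [Gl, GP]. Fei [F1, F2, F3] obtains theta bases for certain LPAs from Keel and Yu's curve counts [KY] on smooth affine mirrors. We do not know such a mirror in the present case.

### 1.2 Summary of the paper

**Main result.** Theorem 3.2 extends the sequence to $E_7$. The explicit seed of Proposition 3.1 generates $\mathcal A_7$, its mutation class is $\mathrm{Dih}_{18}$-invariant, and all 38 non-frozen spinor coordinates are cluster variables. All Laurent expansions and exchange polynomials are positive. The finite type clause of the conjecture fails for this structure, so positivity cannot be checked by enumeration.

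**Methods.** Our view of seeds as torus charts follows [Du], and a similar degree count for the volume form appears in [F3]. For positivity we adapt the curve counting of [KY], proving directly the statements for which affineness is used there. The last step adapts the valuative independence argument of Cheung, Magee, Mandel and Muller [CMMM]. No computer calculation is used.

**Contents.**

- §2 A criterion for recognising seeds and mutations.
- §3 The initial seed and the main theorem, with all proofs except those of parts (3) and (4).
- §4 The theta functions needed for those parts.
- §5 The proof of positivity.

## 2 Laurent phenomenon algebras

### 2.1 Seeds and mutation

Our coefficient ring is $A=\mathbb C[a_1,\dots,a_{18}]\subset\mathcal A_7$, generated by the frozen coordinates. A *seed* consists of a cluster $v=\{v_1,\dots,v_{10}\}$ and irreducible polynomials $F_i\in A[v_j:j\ne i]$, none divisible by any $v_j$. Put $\hat F_i=F_i/\prod_{j\neq i}v_j^{k_j}$, where $F_j^{k_j}$ is the largest power of $F_j$ dividing $F_i|_{v_j\leftarrow F_j/v_j}$.

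Mutation at $i$ replaces $v_i$ by $v_i'=\hat F_i/v_i$. In each $F_j$ that involves $v_i$, one substitutes $v_i\leftarrow(\hat F_i|_{v_j=0})/v_i'$, removes factors shared with $\hat F_i|_{v_j=0}$, and clears monomials. The result is again a seed [LP, §2]. Variables and exchange polynomials are taken up to scalars.

### 2.2 Torus charts

The ring $\mathcal A_7$ is a graded UFD of dimension 28. The smooth locus of its spectrum carries a nowhere vanishing top form $\Omega$ of degree 18.

The *log discrepancy* of a divisorial valuation $\nu$ with respect to a top form $\omega$ is $1+\operatorname{ord}_\nu\omega$ if $\nu$ has value group $\mathbb Z$, and it is homogeneous in $\nu$. It is unchanged on restricting $\nu$ to a subfield of finite index over which $\omega$ is defined. If $\nu$ is centred at a regular point with parameters $u_1,\dots,u_c$, at which $\omega$ is a generator, then

$$\text{log discrepancy}\ \ge\ \nu(u_1)+\dots+\nu(u_c),\tag{2.1}$$

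with equality exactly when $\nu$ is monomial in the $u_k$ [JM, §5].

**Definition 2.1.** A *chart* is a set $v$ of ten pairwise non-associate homogeneous primes of $\mathcal A_7$ such that

- (i) $\mathcal A_7[v^{-1}]=A[v^{\pm1}]$, and
- (ii) $\Omega$ is a constant multiple of $\bigwedge da_j\wedge\bigwedge d\log v_i$.

We write $\nu_i$ for the $v_i$-adic valuation of $\mathcal A_7$.

**Lemma 2.2.** *Condition (ii) follows from (i) if each $v_i$ occurs in the denominator of some element of $\mathcal A_7$.*

*Proof.* By (i), the form in (ii) is a constant times $\prod v_i^{k_i}\,\Omega$. So $\nu_i$ has log discrepancy $k_i+2$ over $\operatorname{Spec}A[v]$. By hypothesis its centre is smaller than the divisor $v_i=0$, so $k_i\ge0$ by (2.1). Comparing degrees gives $\sum k_i\deg v_i=0$. ∎

**Lemma 2.3.** *Let $v$ be a chart.*

1. *The kernel of $A[v_j:j\ne i]\to\mathcal A_7/(v_i)$ has a single generator $F_i$, and $(v,F)$ is a seed.*
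2. *Each mutation of this seed is the seed of a chart. The intersection of the Laurent rings of the mutation class is $\mathcal A_7$.*
3. *Let $f$ be irreducible in $A[v^{\pm1}]$, with $\nu_i(f)\ge0$ (for example, a prime of $\mathcal A_7$ not in $v$). If $v_if$ does not involve $v_i$, then $v_i'=f\prod_jv_j^{-\nu_j(f)}$.*
4. *Two distinct charts with nine common elements differ by a mutation.*

*Proof.* (1) The valuation $\nu_i$ has log discrepancy 2 over $\operatorname{Spec}A[v]$. By (2.1) its centre is a height two prime $(v_i,F_i)$, and

$$\nu_i\Big(\sum g_kv_i^k\Big)=\min_k\,(k+\operatorname{ord}_{F_i}g_k)\qquad(g_k\text{ free of }v_i).\tag{2.2}$$

The centre contains no other $v_j$, so we have a seed.

(2) By (2.2), $v_i'=F_i\prod_jv_j^{-\nu_j(F_i)}$, which is a prime of $\mathcal A_7$. Also by (2.2), each element of $\mathcal A_7$ is a polynomial in $v_i,v_i'$ over $A[v_j^{\pm1}:j\neq i]$. Hence the new cluster is a chart.

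The mutated exchange polynomials are irreducible, so it suffices to see that they lie in the kernels of (1). This needs an argument only when $F_j$ involves $v_i$. Then no nonzero polynomial free of $v_i$ and $v_j$ vanishes modulo $v_j$. So the substitution is valid modulo $v_j$, and the factors removed are nonzero there.

An element of all the Laurent rings has no pole along any $v_i$, and so lies in $\mathcal A_7$.

(3) Since $\nu_i(v_if)\ge1$, the polynomial $F_i$ divides $f$. So the two are associate in $A[v^{\pm1}]$.

(4) Suppose $f$ replaces $v_i$. By (ii), $f=Gv_i^k$ with $G$ free of $v_i$. Both charts generate the same field, so $k=\pm1$. Since $\nu_i(f)=0\le\nu_i(G)$, we have $k=-1$, and (3) applies. ∎

## 3 The Laurent phenomenon for $\mathcal V_7$

### 3.1 The equations

The 56 spinor coordinates are $a_i,x_i,y_i$ for $i\in\mathbb Z/18$, and $z_i$ for $i\in\mathbb Z/2$. We take the equations from [DD, §6.1], with the upper choice of sign and with shifted indices:

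$$\begin{aligned}
&\text{(a)}&&x_0x_1=a_2x_{-2}+a_1y_{-1}+a_0y_2+a_{-1}x_3+a_{-2}a_3,\\
&\text{(b)}&&y_{-2}y_3=x_{-1}y_6-a_{-1}x_7+x_2y_{-5}-a_2x_{-6}+x_{-3}x_4,\\
&\text{(c)}&&y_0y_1=a_1y_{-7}+x_{-1}y_4+x_2y_{-3}+a_0y_8+a_{-3}a_4,\\
&\text{(d)}&&x_1y_{-2}-a_2x_{-4}-a_1y_{-5}=x_{-1}y_2-a_{-2}x_4-a_{-1}y_5,\\
&\text{(e)}&&x_{-2}x_2=x_0y_0-a_0z_0-a_1y_{-4}-a_{-1}y_4+a_{-3}a_3,\\
&\text{(f)}&&y_{-1}y_1=x_{-3}x_3+x_0z_1+a_{-2}x_5+a_2x_{-5}-a_0y_9,\\
&\text{(g)}&&y_{-3}y_3=y_0z_1-x_{-1}y_7-x_1y_{-7}-a_0x_9+a_{-4}a_4 .
\end{aligned}$$

We write $(\mathrm a)_k$ for (a) with all indices raised by $k$, and so on. Each of these 126 quadrics is the only quadratic relation of its weight, and it contains all six monomials of that weight. The remaining quadrics have weight zero. The group $\mathrm{Dih}_{18}$ acts by $i\mapsto k\pm i$, and a bar denotes the conjugate under $i\mapsto-i$.

### 3.2 Finding an initial seed

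Put

$$\begin{gathered}
P=x_{-6}y_5-a_{-6}x_4,\qquad Q=x_1y_8-a_1x_9,\qquad R=x_9y_{-2}-a_9x_{-1},\\
c=a_2x_{-4}+a_1y_{-5},\qquad u=x_1y_{-2}-c,\qquad L=x_9u-a_9x_1x_{-1},\\
T=a_5x_9+a_7y_5+a_8x_4+a_4a_9,\qquad K=x_6x_{-6}+a_7x_{-4}+a_{-7}x_4,\\
E=a_0x_4x_{-4}+x_{-4}(a_3x_{-1}+a_4a_{-1})+x_4(a_{-3}x_1+a_{-4}a_1).
\end{gathered}$$

By (d), $u=\bar u$ and $L=\bar L$. The definitions, together with $(\mathrm a)_6$ and $(\mathrm b)_{10}$, give

$$x_1R=L+cx_9,\qquad x_6x_7=T+a_6y_8,\qquad y_{-5}y_8=P+R+x_{-4}x_7.\tag{3.1}$$

Solving the last two equations gives

$$\bar Px_7=Ty_{-5}+a_6(P+R),\qquad \bar Py_8=Tx_{-4}+x_6(P+R).\tag{3.2}$$

We also have

$$Ly_0=Q\bar Q-x_1x_{-1}K+x_9E.\tag{3.3}$$

To see this, put $G=\bar Q+x_1x_{-6}-a_{-4}x_4$ and $H=x_{-1}x_{-7}+a_{-6}x_1+a_{-2}x_9-a_{-4}y_5$. Then $(\mathrm b)_{-3}$, $(\mathrm f)_{-4}$ and $(\mathrm d)_5$ read

$$\begin{gathered}x_{-4}y_3=y_{-5}y_0-G,\qquad x_{-4}z_1=y_{-5}y_{-3}-H,\\ x_4y_7=x_6y_3-a_6y_0+a_3x_9+a_4y_{-8}-a_7x_1.\end{gathered}$$

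Substitute these, and the conjugates of the first and third, into (g) multiplied by $x_4x_{-4}$. The coefficient of $y_0$ is $y_5G-x_4H-x_1P-x_{-1}\bar P=L$, and the other terms give (3.3).

**Proposition 3.1.** *The set $S=\{x_{\pm1},x_{\pm4},x_9,y_{\pm5},P,\bar P,L\}$ is a chart. Its exchange polynomials are the numerators of the following expressions and of their conjugates, expanded in $S$:*

$$\begin{cases}
y_5,& P+a_{-6}x_4,\\
x_9,& L+a_9x_1x_{-1},\\
x_1,& L+cx_9,\\
x_4,& x_{-1}(a_5x_1+a_3y_5+a_2x_6+a_1a_6)+a_4(u+a_{-1}y_5),\\
\bar P,& Ty_{-5}+a_6(P+R),\\
L,& (Q\bar Q-x_1x_{-1}K+x_9E)|_{L=0}.
\end{cases}$$

*Proof.* **Primality.** Factors of a weight vector are weight vectors. So a reducible weight vector of degree at most 3 is divisible by a spinor coordinate. A sum of two or three terms of one of the equations (a)–(g) is therefore prime, since otherwise we would get a relation with at most four terms. This covers $P$, $Q$ and $u$.

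Consider the point with $a_9=x_{\pm1}=x_{-6}=y_5=1$, $y_{-8}=-1$ and all other coordinates zero. It lies on $\mathcal V_7$, and $L\neq0$ there and at the conjugate point. A coordinate dividing $L$ must thus be $a_9$ or $x_{\pm1}$. None of these divides $x_9u$, so $L$ is prime.

**Laurent expansions.** The definitions and (3.1)–(3.3) put $x_{\pm6},u,y_{\pm2},R,x_{\pm7},y_{\pm8},y_0$ in $A[S^{\pm1}]$. The other coordinates and their conjugates follow in the order below. Each step divides only by an element of $S$.

| $y_3$ | $z_1$ | $y_7$ | $z_0$ | $y_9$ | $x_2$ | $x_3$ | $y_6$ | $y_1$ | $x_0$ | $x_5$ | $x_8$ | $y_4$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $(\mathrm b)_{-3}$ | $(\mathrm f)_{-4}$ | $(\mathrm d)_5$ | $(\mathrm f)_9$ | $(\mathrm e)_9$ | $(\mathrm a)_1$ | $(\mathrm a)_3$ | $(\mathrm b)_0$ | $(\mathrm d)_3$ | $(\mathrm a)_0$ | $(\mathrm a)_4$ | $(\mathrm a)_8$ | $(\mathrm c)_0$ |

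This proves (i), and algebraic independence follows from $\dim\mathcal A_7=28$. The variables $y_5,x_9,x_1,x_4,\bar P,L$ occur in the denominators of $x_{-6},u,R,x_3,x_7,y_0$ respectively, as the coefficients of $a_{-6},a_9,a_2,a_3,a_5,a_0$ show. Lemma 2.2 gives (ii).

**Exchange polynomials.** Each listed expression is free of its variable and vanishes modulo it. Each is linear, with monomial coefficient, in the frozen variable just named, and so is irreducible. ∎

### 3.3 Summary of the LPA structure

A *cluster monomial* is a monomial in the $a_i$ and the variables of one cluster.

**Theorem 3.2.** *The seed $S$ gives $\mathcal A_7$ an LPA structure of rank 10 over $A$ with the following properties.*

1. *$\mathcal A_7$ is the intersection of the Laurent rings of the seeds, and it is generated over $A$ by the cluster variables.*
2. *The set of seeds is $\mathrm{Dih}_{18}$-invariant, and all 38 coordinates $x_i,y_i,z_i$ are cluster variables.*
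3. *Positivity holds. The cluster variables can be scaled, leaving $S$ unchanged, so that all their Laurent expansions in all seeds, and all exchange polynomials, have positive coefficients.*
4. *Up to scalars, the cluster monomials belong to a basis of $\mathcal A_7$ with non-negative integer structure constants.*
5. *There are infinitely many seeds.*

We prove (1), (2) and (5) here, and (3) and (4) in §5. By Lemma 2.3(2), part (1) follows from part (2).

**Dihedral symmetry.** By Lemma 2.3(3), we may perform on $S$ the successive mutations

$$y_5\to x_{-6},\qquad \bar P\to x_7,\qquad y_{-5}\to Q,\qquad x_7\to x_6 .$$

The exchange relations are the definition of $P$, the first equation of (3.2), the identity

$$y_{-5}Q=L+a_2x_9x_{-4}+x_1(P+x_{-4}x_7),$$

which follows from (3.1), and $(\mathrm a)_6$. The last two clusters are

$$S_3=\{x_{\pm1},x_{\pm4},x_9,x_{-6},x_7,P,Q,L\},\qquad S_4=\{x_{\pm1},x_{\pm4},x_9,x_{\pm6},P,Q,L\}.$$

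The reflection $\rho\colon i\mapsto-5-i$ swaps $P$ and $Q$, so $\rho(S_3)$ and $S_4$ have nine common elements. By Lemma 2.3(4), $\rho$ preserves the mutation class. So does $i\mapsto-i$, which fixes $S$. These two reflections generate $\mathrm{Dih}_{18}$. In particular all $x_i$ and $y_i$ are cluster variables.

**The coordinates $z_i$.** Put $B=x_6+a_7x_{-4}/x_{-6}$ and $D=B\bar B$. By (3.2), $Q\bar P=x_1BP+C$, where

$$C=x_6L+x_{-4}x_9(a_2x_6+a_1a_6)+x_{-4}x_1(a_5x_9+a_8x_4+a_4a_9+a_7a_{-6}x_4/x_{-6}).$$

The elements $N=Q\bar Q-x_1x_{-1}D$, $\tau=Qy_{-8}-x_1D$ and $\kappa=y_8y_{-8}-D$ lie in $\mathcal A_7[x_{\pm6}^{-1}]$. Using (3.3) and $(\mathrm f)_9$, we find

$$\begin{aligned}
P\cdot N&=\bar CQ+x_{-1}\bar BC,& L\cdot y_0&=N+x_1x_{-1}(D-K)+x_9E,\\
x_1\cdot y_8&=Q+a_1x_9,& x_{-1}\cdot\tau&=N+a_{-1}x_9Q,\\
Q\cdot\kappa&=y_8\tau+a_1x_9D,& x_9\cdot z_0&=\kappa+D-K+a_9y_0 .
\end{aligned}$$

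We claim that these give successive mutations of $S_4$ at $P,L,x_1,x_{-1},Q,x_9$, the last of which produces $z_0$. The right sides for $N,\tau,\kappa$ are irreducible, being linear in $a_{-5},N,\tau$ respectively with monomial coefficient. Lemma 2.3(3) rescales $N,\tau,\kappa$ by monomials. This does not affect the later steps, provided that the following orders vanish.

- *$N$ along $x_{\pm1}$ and $Q$, and $\tau$ along $Q$.* This is clear from the definitions, because $x_6x_{-6}D$ is a product of two primes whose weights differ from that of $Q$.
- *$N$ along $L$.* By the second identity, $F_L$ in $S_4$ involves $a_0$. The expansion of $N$ at $L=0$ is nonzero and does not involve $a_0$.
- *$\kappa$ along $x_9$.* The function $x_6x_{-6}\kappa$ is nonzero at the point of $\mathcal V_7$ with $a_7=x_{\pm4}=1$, $a_{-7}=-1$ and all other coordinates zero.

So $z_0$ is a cluster variable, and by symmetry so is $z_1$. This proves (2).

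**Infinitely many seeds.** Mutate $S$ by $x_9\to u$, $x_1\to y_{-2}$ and $x_{-1}\to y_2$. In the new seed $x_1=(u+c)/y_{-2}$, and $F_u=Ly_2y_{-2}+a_9c\bar c$ has degree 1 in $L$.

Modulo $L$ we have $x_9=a_9x_1x_{-1}/u$ and, by (3.2), $Q=x_1(\alpha+\beta x_9)+\gamma x_9$. Here $\alpha,\beta,\gamma$ are free of $u$ and $a_0$, with $\beta=a_5x_{-4}/\bar P$ and $\gamma=x_{-4}(a_2x_6+a_1a_6)/\bar P$. Multiplying (3.3) by $u^2/x_1x_{-1}$ shows that

$$\big(\alpha u+a_9x_{-1}(\beta x_1+\gamma)\big)\big(\bar\alpha u+a_9x_1(\bar\beta x_{-1}+\bar\gamma)\big)-Ku^2+a_9uE$$

vanishes modulo $L$. This expression is linear in $a_0$ with monomial coefficient, so it equals $F_L$ up to a monomial. It has degree 4 in $u$ and nonzero constant term.

Freeze the other eight variables [LP, §3]. A rank two seed with exchange polynomials of degrees $d_1,d_2\ge1$ has finite type only if $d_1d_2\le3$ [LP, §6]. This proves (5).

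## 4 Theta functions

From now on only $P,Q,L,S$ and the spinor coordinates keep their meanings from §3.

### 4.1 The minuscule poset

Let $\Pi$ be the poset whose ranks $1,\dots,17$ consist of elements with the following colours, which are Bourbaki labels:

$$7\mid6\mid5\mid4\mid23\mid41\mid53\mid64\mid752\mid64\mid53\mid41\mid23\mid4\mid5\mid6\mid7 .$$

Elements of consecutive ranks form a cover when their colours are adjacent in the Dynkin diagram. We write $k_r$ for the element of colour $k$ and rank $r$.

The spinor coordinates $\pi_I$ are indexed by the order ideals $I$, and $\pi_I$ has weight $\varpi_7-\sum_{k_r\in I}\alpha_k$ [Pr]. The reflection $s_k$ adds or removes an element of colour $k$ when this is possible. Hence the ideals $I_j=\{\text{rank}\le j\}$, for $0\le j\le17$, form an orbit of $(s_2s_3s_5s_7)(s_1s_4s_6)$. The Coxeter plane of this element contains a regular dominant vector, so this is the outermost orbit. All Coxeter elements are conjugate, so we may assume that the $\pi_{I_j}$ are the frozen variables.

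Adjoin elements $\hat0,\hat1$ of ranks 0 and 18. Let $M\cong\mathbb Z^{28}$ be the lattice of integer functions on the enlarged poset that vanish at $\hat1$. An *edge* $u\lessdot u'$ gives the linear form $e(p)=p(u)-p(u')$, and its *level* is the rank of $u$. Put

$$\Lambda=\{p\in M: e(p)\ge0\text{ for all edges }e\}.$$

We identify $I$ with the indicator function of $I\cup\{\hat0\}$. Every $p\in\Lambda$ is uniquely the sum of a chain of ideals, and $\pi^p$ denotes the corresponding product of coordinates. The value $p(\hat0)$ and the seven colour sums record the degree and weight. Let $M_0$ be their common kernel.

By standard monomial theory [GL], the $\pi^p$ form a basis of $\mathcal A_7$. After scaling the $\pi_I$, each $\pi_I\pi_J-\pi_{I\cap J}\pi_{I\cup J}$ is a combination of products $\pi_{I'}\pi_{J'}$ with $I'\subsetneq I\cap J$ and $J'\supsetneq I\cup J$. Each colour class is a chain, so the form $\sum_u\operatorname{rank}(u)p(u)$ is positive on $I'+J'-I-J$. Let $\operatorname{ht}\colon M\to\mathbb R$ be a small injective linear perturbation of this form. Then

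$$\pi^p\pi^q=\pi^{p+q}+\sum_{n\in M_0,\ \operatorname{ht}n>0}c_n(p,q)\,\pi^{p+q+n},\tag{4.1}$$

where $n$ runs over a finitely generated monoid.

**Diamonds.** There are ten *diamonds* $b\lessdot u,u'\lessdot t$, and we attach a word to each.

| rank $r$ of $u,u'$ | 5, 13 | 6, 12 | 7, 11 | 8, 10 | 9 | 9 |
|---|---|---|---|---|---|---|
| colours of $u,u'$ | 2, 3 | 4, 1 | 5, 3 | 6, 4 | 7, 5 | 5, 2 |
| word | 4567 | 3 | 42 | 5 | 6 | 431 |

A *type* $s$ is a diamond together with a nonempty prefix $k^1\cdots k^l$ of its word. Writing $[\,\cdot\,]$ for indicator functions, put

$$n_s=\sum_{j=1}^l\big([k^j_{r+j}]-[k^j_{r-j}]\big)\in M_0,\qquad m_s(p)=p(u)-p(u').$$

Each pair of consecutive elements of one colour corresponds to exactly one letter of one word. So the twenty $n_s$ form a basis of $M_0$. They have positive height, and $m_s(n_s)=0=m_s(I_j)$. Let $M^+$ be the monoid they generate, and put $|\sum d_sn_s|=\sum d_s$.

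**Lemma 4.1.** *Let $0\neq n\in M_0$.*

1. *Edges with $e(n)<0$ occur on at least two levels.*
2. *These edges are the four edges of a diamond, each with $e(n)=-1$, if and only if $n=n_s$ for a type $s$ of that diamond.*

*Proof.* (1) Otherwise $n+kI_j\in\Lambda$ for some $j$ and large $k$. The weight of $I_j$ is a vertex of the weight polytope, so $kI_j$ is the only element of $\Lambda$ with its degree and weight. Thus $n=0$.

(2) The vectors $n_s$ have the stated property by inspection. Conversely, suppose $n$ has it. If $n(u)>0$, then $\{n<0\}$ has no maximal element and so is empty, contradicting $n\in M_0$. The case $n(u)<0$ is symmetric. So $n(u)=0$, and $n$ takes values in $\{0,\pm1\}$.

The set $\{n=1\}$ contains $t$, and it contains all lower covers of each of its other elements. The dual statement holds for $\{n=-1\}$ and $b$, and the two sets have the same colours. Reading off the possibilities from $\Pi$ gives the table. ∎

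### 4.2 Counting curves

Let $\mathbb T$ be the torus with cocharacter lattice $M$, and write $\chi^e$ for its characters. Put $W_j=\sum\chi^e$, summed over the edges of level $j$. Sums of this kind define the toric mirrors of [BCKS, Mi].

Let $\mathbb K\supset\mathbb C$ be algebraically closed, and let $\varphi\colon\mathbb P^1\dashrightarrow\mathbb T$ be a rational map over $\mathbb K$. It has an order $\operatorname{ord}_b\varphi\in M$ at each point $b$. We call $b$

- *special* if this order is nonzero;
- *interior* if the order lies in $M_0$ and no $W_j\circ\varphi$ has a pole at $b$;
- a *leaf* of type $s$ if the order is $n_s$ and $\chi^{m_s}(\varphi(b))=-1$.

Leaves are interior. Indeed, by Lemma 4.1(2) the polar terms of $W_j$ form a pair whose sum is divisible by $1+\chi^{m_s}$. The following converse takes the place of affineness.

**Lemma 4.2.** *Let $Z\subset\mathbb P^1(\mathbb C)$ be finite, and suppose all points outside $Z$ are interior. Suppose that at some $t_0\in\mathbb P^1(\mathbb C)\setminus Z$, the value $c=\varphi(t_0)\in\mathbb T$ has coordinates algebraically independent over $\mathbb C$. Then every special point outside $Z$ is a leaf and is algebraic over $\mathbb C(c)$.*

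*Proof.* Take $t_0=\infty$, so that $\varphi=c\prod(t-b)^{n_b}$. Let $F$ be the field generated by $c$ and the $b$. Let $J(t)$ be the pullback of the invariant top form of $\mathbb T$, with $t$ treated as a constant. It is the wedge of the components of

$$d\log\varphi=d\log c-\sum n_b\frac{db}{t-b},$$

so it has at most simple poles, and $J(\infty)\neq0$.

Let $b\notin Z$ be special. The values $\chi^e(\varphi(b))$, for $e$ in a basis of $n_b^\perp$, are algebraically dependent. Otherwise no leading terms of any $W_j\circ\varphi$ could cancel, and Lemma 4.1(1) would give a pole. So the residue of $J$ at $b$ vanishes. At points of $Z$ we have $db=0$, and hence $J$ is constant.

It follows that every $db$ lies in the span of the components of $d\log c$, so $b$ is algebraic over $\mathbb C(c)$. Also a special $b\notin Z$ is transcendental over $\mathbb C$, since otherwise the same dependence would give $J(b)=0$.

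Now $F(t)$ is finite over $\mathbb C(t)(\varphi(t))$. The valuation $\operatorname{ord}_{t=b}$ is trivial on $\mathbb C(t)$, and $J$ has order zero along it. So its restriction $\nu$ to $\mathbb T_{\mathbb C(t)}$ has log discrepancy 1 for the invariant form.

Apply (2.1) on the toric variety of the ray through $n_b$. It shows that $\nu$ is monomial in the equation of the toric divisor and one irreducible Laurent polynomial $g$ with exponents in $n_b^\perp$, and that $\nu(g)=1$. Grade Laurent polynomials by $n_b$. Then each component of $W_j$ of degree $-k<0$ is divisible by $g^k$.

The edges of one level form a tree, so each component of $W_j$ is a monomial or is irreducible. Thus every negative component has degree $-1$ and is a monomial times $g$. By Lemma 4.1(1) such components occur on at least two levels.

Suppose a nonzero difference of two edges of one level equals a difference of two edges of another level. Then the levels are consecutive and the four edges form a diamond. No element has more than two upper covers, so the negative edges are those of a single diamond. By Lemma 4.1(2), $n_b=n_s$, and $g=1+\chi^{m_s}$ up to a unit. ∎

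Now let $\mathbb K$ be complete for a non-archimedean absolute value that is trivial on $\mathbb C$. The *tropical value* of $\varphi$ on a disc is the point $x\in M_{\mathbb R}$ with $e(x)=-\log\|\chi^e\circ\varphi\|$, where $\|\cdot\|$ is the Gauss norm of the disc.

**Lemma 4.3.** *There are finite sets $\mathcal H_1\subset\mathcal H_2\subset\cdots$ of rational linear hyperplanes of $M_{\mathbb R}$ with the following property. Suppose the special points of $\varphi$ in an open disc are between 1 and $d$ leaves, of total order $m$. Then $m$ and the tropical value on the disc lie in a common member of $\mathcal H_d$.*

*Proof.* For one leaf, $\chi^{m_s}\circ\varphi$ has no zero or pole in the disc and takes the value $-1$. So $m_s^\perp$ will do.

For several leaves, shrink to the smallest closed disc containing them. This moves the tropical value by a multiple of $m$. The leaves now fall into at least two open discs, each of which gives a hyperplane by induction. If these hyperplanes coincide, use that hyperplane. If $H\ne H'$ both occur, use a rational hyperplane containing $H\cap H'$ and $m$. ∎

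A *$d$-chamber* is a component of the complement of $\bigcup\mathcal H_d$. A point is *irrational* if it lies on no rational hyperplane.

**The counts.** Let $q-p=\sum d_sn_s\in M^+$ and $d=|q-p|$. List the types with multiplicity as $s(1),\dots,s(d)$, and put

$$\psi(\xi)=\xi^p\prod_{k=1}^d\Big(\frac{\xi-\xi_k}{1-\xi_k}\Big)^{n_{s(k)}}.\tag{4.2}$$

Let $\mathcal X$ be the scheme of tuples $(c,\xi_1,\dots,\xi_d)$, with $c\in\mathbb T$ and the $\xi_k\ne0,1$ distinct, defined by the $d$ equations saying that each $\xi_k$ is a leaf of $c\psi$. By Lemma 4.2, $\mathcal X$ is finite and flat over a dense open subset of $\mathbb T$.

For $w\in M_{\mathbb R}$, choose $c\in\mathbb T(\mathbb K)$ inducing the monomial valuation $\chi^e\mapsto e(w)$ on $\mathbb C(\mathbb T)$. Count with multiplicity the points of $\mathcal X$ over $c$ with all $|\xi_k|<1$, and divide by $\prod d_s!$. The result $\mathsf N_w(p,q)$ is a non-negative integer, because relabelling acts freely. Put $\mathsf N_w(p,q)=0$ if $q-p\notin M^+$, and

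$$\vartheta_{p,w}=\sum_q\mathsf N_w(p,q)\,\zeta^q .$$

This lies in the field $\mathcal K$ of series with finitely many terms below each height, and its lowest term is $\zeta^p$. We write $\operatorname{CT}$ for the constant term.

**Spines.** For a counted point, the tropical values on the discs $|\xi|\le e^{-\lambda}$, $\lambda\ge0$, trace a piecewise linear path, called the *spine*. It starts at $w$ with velocity $q$ and ends with velocity $p$. It bends at the times $\lambda=-\log|\xi_k|$, and by Lemma 4.3 it does so only on $\mathcal H_d$. At a bend lying on a single $H\in\mathcal H_d$, the velocity changes by a vector of $H$.

A line with rational direction that lies in no rational hyperplane has no point on two of them. It keeps this property after such a bend. So for irrational $w$ only finitely many spines are possible, and

$$\text{all }|\xi_k|\text{ lie in a finite subset of }(0,1)\text{ depending only on }w,p,q.\tag{4.3}$$

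We shall use continuity of roots in the following form [Be]. A finite flat map induces an open map of Berkovich spaces. Over a connected set $\Delta$, an open and closed subset of the preimage of $\Delta$ meets all geometric fibres in the same number of points, counted with multiplicity.

**Proposition 4.4.** *Let $d=|q-p|$.*

1. *$\mathsf N_w(p,q)$ is constant on $d$-chambers. It agrees on two chambers that are adjacent along a hyperplane containing $q$.*
2. *It equals $\delta_{pq}$ on any $d$-chamber whose closure contains $q$.*
3. *Suppose $p\in\Lambda$ and $\mathsf N_w(p,q)>0$. If $e$ is the unique edge of its level minimising $e(w)$, then $e(q)\geq0$.*
4. *$\mathsf N_w(p,p+n_s)$ is $|m_s(p)|$ if $m_s(p)m_s(w)<0$, and is zero otherwise.*
5. *$\operatorname{CT}(\vartheta_{p_1,w}\cdots\vartheta_{p_l,w})$ is the same for all irrational $w$.*

*Proof.* (1) Let $w$ run along a compact segment inside a chamber, or along a short segment crossing a facet parallel to $q$. Away from the crossing point, spines cannot bend before a fixed time $\varepsilon>0$. So $\max|\xi_k|$ omits the interval $(e^{-\varepsilon},1)$. By openness it also does so at the crossing point. Now apply continuity of roots.

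(2) The spine stays in the chamber, so it never bends.

(3) The function $W_j\circ(c\psi)$ has no pole in $|\xi|<1$, and its term $\chi^e$ dominates near the boundary. So it has $e(q)$ zeros in the disc.

(4) The only equation is $\chi^{m_s}(c)\,\xi_1^{m_s(p)}=-1$.

(5) Fix distinct $b_1,\dots,b_l\in\mathbb C^\times$. Count with multiplicity the maps $\varphi$ with $\varphi(\infty)=c$ and order $p_i$ at $b_i$ whose other special points are leaves. The types of the leaves are determined by $\sum p_i$. The count is finite by Lemma 4.2, and it does not depend on the absolute value.

Every leaf lies in one of the discs $|t-b_i|<1$. Otherwise some open disc with tropical value $w$ would contain leaves and no $b_i$, contrary to Lemma 4.3. Let $q_i$ be the total order in the $i$th disc, so that $\sum q_i=0$. It suffices to show that $\prod\mathsf N_w(p_i,q_i)$ of the maps have given $q_1,\dots,q_l$.

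Take $\psi_i$ as in (4.2) for $(p_i,q_i)$, with unknowns $\xi_{ik}$. For a parameter $\beta$, consider

$$c\prod_j\psi_j\Big(\frac{t-b_j}{t-\beta b_j}\Big).$$

In the coordinate $\xi=(t-b_i)/(t-\beta b_i)$ this is

$$\Phi_i(\xi)=c\,\psi_i(\xi)\prod_{j\ne i}\psi_j\Big(\frac{b_i(1-\beta\xi)-b_j(1-\xi)}{b_i(1-\beta\xi)-\beta b_j(1-\xi)}\Big).$$

Let $\mathcal Y$ be the $\mathbb K$-scheme of tuples $(\beta,\xi_{ik})$ such that each $\xi_{ik}$ is a leaf of $\Phi_i$. Here the $\xi_{ik}\neq0,1$ are distinct for fixed $i$, and the factors with $j\ne i$ are required to be invertible at $\xi_{ik}$.

The affinoid $\Delta=\{|\beta|\le1,\ |b_i-\beta b_j|=1\text{ for }i\neq j\}$ is connected and contains 0 and 1. Call a point *small* if $\beta\in\Delta$ and all $|\xi_{ik}|<1$. Up to labelling, the small points over $\beta=0$ are the maps to be counted. Over $\beta=1$ we have $\Phi_i=c\psi_i$, so the small points give the required product.

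At the small points of these two fibres, the fibre is zero-dimensional. There are as many equations as unknowns $\xi_{ik}$, so near these points $\mathcal Y$ is a curve, flat over the $\beta$-line. Let $\overline{\mathcal Y}\to\mathbb P^1$ be the smooth projective model of the one-dimensional dominant components, each weighted by its multiplicity.

At a small point, the factors of $\Phi_i$ with $j\ne i$ have absolute value 1 throughout $|\xi|<1$. So (4.3) holds at small points of $\mathcal Y$, and by continuity at small points of $\overline{\mathcal Y}$. Hence the number of small points of $\overline{\mathcal Y}$ is constant over $\Delta$.

It remains to show that each small point of $\overline{\mathcal Y}$ over $\beta=0$ or $1$ comes from $\mathcal Y$. By (4.3) no $\xi_{ik}$ vanishes there, so we need only exclude collisions. On the smooth surface $\overline{\mathcal Y}\times\mathbb P^1$, the function $W_j\circ\Phi_i$ has no pole along the graphs of the $\xi_{ik}$, because leaves are interior. So it is regular at the limit points, which are therefore interior. Apply Lemma 4.2 to the limit map. A sum of two or more of the $n_s$ is neither zero nor one of the $n_s$, so there is no collision. ∎

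### 4.3 Products and broken lines

For irrational $w$, the $\vartheta_{p,w}$ form a topological basis of $\mathcal K$. The continuous linear bijection $\theta\colon\vartheta_{p,w}\mapsto\vartheta_{p,w'}$ preserves constant terms of products, by Proposition 4.4(5). Thus

$$\operatorname{CT}(\theta(fg)\theta(h))=\operatorname{CT}(fgh)=\operatorname{CT}(\theta(f)\theta(g)\theta(h))$$

for all $h$, and so $\theta$ is a ring automorphism. The structure constants of the basis are therefore independent of $w$.

By Proposition 4.4(2), the coefficient of $\vartheta_{r,w}$ in $\vartheta_{p,w}\vartheta_{q,w}$ is the coefficient of $\zeta^r$ when $w$ is close to $r$. So it is a non-negative integer. By Proposition 4.4(3), it vanishes if $p,q\in\Lambda$ and $r\notin\Lambda$.

We obtain an algebra $\mathcal B$, graded by degree and weight, with basis $\{\vartheta_p:p\in\Lambda\}$ and embeddings $\iota_w\colon\vartheta_p\mapsto\vartheta_{p,w}$. Since $m_s(I_j)=0$ for all $s$, we have $\vartheta_{I_j}\vartheta_p=\vartheta_{p+I_j}$.

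**Lemma 4.5.** *Let $x$ lie on exactly one rational hyperplane $H$, with primitive equation $h$. Let $\vartheta_{p,x^\pm}$ be the coefficientwise limits from the sides $\pm h>0$. Then the automorphism $\theta\colon\vartheta_{p,x^+}\mapsto\vartheta_{p,x^-}$ is given by $\theta(\zeta^q)=\zeta^qf_x^{h(q)}$, where $f_x=1+\cdots$ has exponents in $M^+\cap H$. Each coefficient of $f_x$ is non-negative and is locally constant in $x\in H$.*

*Proof.* By Proposition 4.4(1), $\theta$ preserves all coefficients with exponent in $H$. So for $q\in H$ and every $g$,

$$\operatorname{CT}(\theta(g)\zeta^q)=\operatorname{CT}(g\zeta^q)=\operatorname{CT}(\theta(g)\theta(\zeta^q)).$$

Hence $\theta$ fixes $\zeta^q$, and it has the stated form for some series $f_x$. If $\zeta^m$ were the lowest term of $f_x$ outside $H$, then $\theta(\zeta^{-m})$ would have a nonzero constant term. So there is no such term.

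Given $m\in M^+\cap H$, choose $p$ with $h(p)=1$ far out near the ray through $x$. By Proposition 4.4(2), $\vartheta_{p,x^+}$ has no term $\zeta^{p+m'}$ with $m'\in H$ and $0<|m'|\le|m|$. So the coefficient of $\zeta^m$ in $f_x$ is $\mathsf N_{x^-}(p,p+m)$. ∎

A *broken line* is a piecewise linear path from an irrational point such that each bend, at a point $x$, changes the velocity from $q'$ to $q'-m$, with $\zeta^m$ a term of $f_x^{|h(q')|}$. These are the broken lines of [GHKK], run backwards.

Move $w$ in the direction $q$, applying Lemma 4.5 at each crossing, until Proposition 4.4(2) applies. All contributions are non-negative, so induction on $|q-p|$ gives

$$\mathsf N_w(p,q)>0\iff\text{some broken line from }w\text{ has initial velocity }q\text{ and final velocity }p.\tag{4.4}$$

### 4.4 Recovering the Freudenthal variety

**Proposition 4.6.** *There is an isomorphism $\mathcal B\cong\mathcal A_7$ taking each $\vartheta_I$ to a multiple of $\pi_I$. It can be chosen so that all $a_i,x_i,y_i$ are positive real multiples of theta functions.*

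*Proof.* By unitriangularity, the products of the $\vartheta_I$ along chains form a basis of $\mathcal B$. They satisfy a law of the form (4.1), with constants $c'_n$.

For a diamond with middle elements $u,u'$ of rank $r$, put $I=I_{r-1}\cup\{u\}$ and $J=I_{r-1}\cup\{u'\}$. For each type $s$ of this diamond, $c'_{n_s}(I,J)=1$ by Proposition 4.4(4). Also $c_{n_s}(I,J)\ne0$, since $I+J+n_s\in\Lambda$ and the quadric contains all monomials of its weight. The $n_s$ are independent, so after rescaling by a character of $M$ these twenty constants agree.

We show that all constants now agree, by a computation in the style of Altmann [Al]. Suppose not, and take $n$ of least height with $\delta=c_n-c_n'\ne0$. Put $\delta(p,q)=0$ when $p+q+n\notin\Lambda$. Associativity makes $\delta$ a symmetric 2-cocycle on $\Lambda$. The resulting extension of $M$ by $\mathbb C$ splits, so

$$\delta(p,q)=\lambda(p)+\lambda(q)-\lambda(p+q)$$

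for some function $\lambda$. This function is additive along chains. So we have a contradiction once $\lambda$ agrees with a single linear form on all ideals.

Let $\mathcal E$ be the set of edges with $e(n)<0$. For $e\in\mathcal E$, we have $\delta(p,q)=0$ whenever $e(p+q)<-e(n)$. If some $e(n)\le-2$, then $\lambda$ is linear on $\Lambda\cap\{e\le1\}$, which contains all ideals. So assume $e(n)=-1$ for all $e\in\mathcal E$.

Then $\lambda$ agrees with a linear form $\lambda_e$ on each facet $\{e=0\}$ with $e\in\mathcal E$. Every ideal lies on one of these facets, since otherwise adding $n$ would give a second ideal of the same weight.

We claim that $\lambda_e-\lambda_f\in\langle e,f\rangle$ for all $e,f\in\mathcal E$. By the description of the faces in [St], $\{e=f=0\}$ has codimension two unless $e,f$ form a path $b\lessdot u\lessdot t$ in a diamond. In that case $\lambda_e-\lambda_f\equiv\gamma e'$ modulo $\langle e,f\rangle$, where $e'$ is the edge $b\lessdot u'$. There are two possibilities.

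- Some $g\in\mathcal E$ lies outside the diamond. Then $(\lambda_e-\lambda_g)+(\lambda_g-\lambda_f)$ is a combination of $e,f,g$ and possibly the edges of a diamond not containing $u'$. These edges do not connect $u'$ to $b$, so $\gamma=0$.
- $\mathcal E$ lies in the diamond. Since $n(t)-n(b)=2$, it contains all four edges, so $n=n_s$ by Lemma 4.1. Then $\gamma=(\lambda_f-\lambda_e)([u'])=\delta(I,J)=0$.

So we can write $\lambda_e-\lambda_f=\alpha_{ef}e-\alpha_{fe}f$. Any three edges are linearly independent, so $\alpha_{ef}=\alpha_e$ does not depend on $f$. Then $\lambda_e-\alpha_ee$ is the required linear form, and $\mathcal B\cong\mathcal A_7$.

Each coordinate is now a theta function times a scalar, whose argument we call its phase. The five terms on the right of $(\mathrm a)_k$ are multiples of distinct theta functions. The structure constants are non-negative, so all six terms of $(\mathrm a)_k$ have the same phase.

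Consider the abelian group on the symbols $a_i,x_i,y_i$ with these relations. They express each $x_i$ and $y_i$ in terms of the $a_i$, and they give

$$a_{i+6}=a_{i+4}+a_{i+3}-a_{i+1}-a_i+a_{i-2}.$$

So the group is generated by eight elements. Its image in the lattice of degrees and weights has rank 8, so it embeds in that lattice. Twisting the isomorphism by a character of the lattice removes all the phases. ∎

## 5 Positivity

We identify $\mathcal B$ with $\mathcal A_7$. Call an element *positive* if it is a non-negative real combination of theta functions. Products of positive elements are positive.

### 5.1 The initial cluster

**Lemma 5.1.** *If $f$ is a Laurent polynomial in the $a_i$ and $S$, then $\operatorname{CT}(\iota_wf)$ is the constant term of $f$.*

*Proof.* For theta functions $f_1,\dots,f_{28}$, consider $\det(\zeta_i\,\partial\iota_wf_j/\partial\zeta_i)$. The automorphisms of Lemma 4.5 preserve $\bigwedge d\log\zeta_i$, so the theta expansion of this determinant does not depend on $w$.

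Suppose $\vartheta_r$ occurs in it, and take $w$ close to $r$. Then $r$ is a sum of 28 linearly independent exponents. By Proposition 4.4(3), each is non-negative on the edge of a given level that minimises $e(w)$. Hence $e(r)\ge1$ for all edges, and $\vartheta_r$ is divisible by $\prod a_i$.

Dividing by $\prod a_i$ gives a nonzero alternating 28-fold derivation of $\mathcal A_7$ of degree $-18$. It must be a constant multiple of $\Omega^{-1}$. So the invariant top form of the torus with coordinates $a_i$ and $S$ is a constant multiple of $\bigwedge d\log\zeta_i$. A nonconstant monomial times this form is exact, and so has constant term zero. ∎

**Lemma 5.2.** *Suppose $\vartheta_t^k=\vartheta_{kt}$ for all $k\geq1$.*

1. *If $0<|m|\le d$, then $\mathsf N_w(t,t+m)=0$ on every $d$-chamber whose closure contains $t$.*
2. *Suppose also that $\vartheta_t$ is a multiple of a monomial in the $a_i$ and $S$. Then the $\vartheta_t$-component of any $f\in\mathcal A_7$ is the corresponding term of its Laurent expansion.*

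*Proof.* (1) Take a counterexample with $|m|$ least. The chambers in question are connected across hyperplanes containing $t$. By Lemma 4.5, $\mathsf N_w(t,t+m)$ is then positive on all of them. For large $k$, one of them has $kt+m$ in its closure. There $\zeta^{kt+m}$ occurs in $\vartheta_{t,w}^k=\vartheta_{kt,w}$, contrary to Proposition 4.4(2).

(2) By (1) and Proposition 4.4(2), the coefficient of $\vartheta_t$ in $f$ is $\operatorname{CT}\iota_w(f/\vartheta_t)$ for $w$ close to $t$. Now apply Lemma 5.1. ∎

**Proposition 5.3.** *Every cluster monomial of $S$ is a positive multiple of a theta function. There is an irrational $w_0$ such that $\iota_{w_0}$ takes the $a_i$ and the elements of $S$ to monomials with independent exponents.*

*Proof.* Let $V=\{x_{\pm1},x_{\pm4},x_9,y_{\pm5}\}$. No product of two of these coordinates occurs in any quadric, so their weights have pairwise inner product $\frac12$. They are therefore the vertices of a simplex facet of the weight polytope.

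So a monomial in $V$ spans its weight space and is a multiple of a theta function. The same then holds for monomials in $V$ and the $a_i$, which we call *basic*. Lemma 5.2(2) applies to them. Now

$$x_{-6}y_5=P+a_{-6}x_4,\qquad x_9x_1y_{-2}=L+a_9x_1x_{-1}+a_2x_9x_{-4}+a_1x_9y_{-5}.$$

Hence $P$ and $L$, and likewise $\bar P$, are obtained from positive elements by deleting theta components. So they are positive, and so is every monomial $g$ in $S$.

Let $\vartheta$ occur in $g$, and suppose $\vartheta/g$ has a nonconstant monomial. The facet defines a grading that is zero on $V$ and positive on $P,\bar P,L$ and the $a_i$. Our monomial has degree and weight zero, and its exponents in the $a_i$ are non-negative. So it has a negative exponent in one of $P,\bar P,L$.

Order monomials lexicographically, starting with that variable and then the other two. The lowest term of $\vartheta$ is then lower than $g$.

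By (3.2) and (3.3), $P\bar PLy_0$ is a polynomial in $P,\bar P,L$ with nonzero constant term. So for large $k$ and a suitable monomial $g'$ in $S$, the lowest term of $\vartheta y_0^kg'$ is basic. By Lemma 5.2(2), its theta function occurs in $\vartheta y_0^kg'$ but not in $gy_0^kg'$. This is impossible, since $g$ and $y_0^kg'$ are positive. So $g$ is a multiple of $\vartheta$.

Up to scalars, the 28 variables are now $\vartheta_{g_1},\dots,\vartheta_{g_{28}}$, and $\prod\vartheta_{g_i}^{k_i}=\vartheta_{\sum k_ig_i}$. The $g_i$ are independent, because the variables are algebraically independent. Take an irrational $w_0$ inside their cone. For each $d$, the $d$-chamber of $w_0$ contains some $t=\sum k_ig_i$ with all $k_i>0$. Lemma 5.2(1) and the non-negativity of the counts give $\vartheta_{g_i,w_0}=\zeta^{g_i}$. ∎

### 5.2 All clusters

By Proposition 5.3, $\vartheta_{p,w_0}$ is the Laurent expansion of $\vartheta_p$ in $S$, up to scaling the variables. In particular it is a finite sum. The next result is the analogue of the valuative independence theorem of [CMMM].

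**Proposition 5.4.** *Let $\ell\colon M\to\mathbb R$ be linear and injective. For distinct $p\in\Lambda$, the $\ell$-minimal exponents of the $\vartheta_{p,w_0}$ are distinct.*

*Proof.* Suppose $p\ne p'$ have the same minimal exponent $q$. By (4.4) there are broken lines $\gamma,\gamma'$ from $w_0$ with initial velocity $q$ and final velocities $p,p'$.

Before they separate, they have velocities $q_0=q,\dots,q_l$. Their common bends are $m_j=q_{j-1}-q_j$, on hyperplanes $h_j=0$, where we choose signs so that $h_j(q_j)>0$. They then bend at the same point by different vectors $m$ and $m'$, one of which may be zero.

Define

$$\delta_l=k(m'-m),\qquad \delta_{j-1}=\delta_j+\frac{h_j(\delta_j)}{h_j(q_j)}\,m_j,$$

where the integer $k>0$ is chosen so that all the fractions are integers. Each step is a shear, so $\delta_0\ne0$.

For large $n$, consider the following path from $w_0$. It has velocities $nq_j+\delta_j$ and bends on the same hyperplanes as $\gamma$. Next it bends by $(n-k)m+km'$. After that its velocities are $n$ times those of $\gamma$.

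Its bending points are close to those of $\gamma$. Each of its bends is a sum of bends allowed for $\gamma$ or $\gamma'$ there, and its intersection number with the hyperplane is the corresponding sum. By the non-negativity and local constancy in Lemma 4.5, it is a broken line.

So $\zeta^{nq+\delta_0}$ occurs in $\vartheta_{np,w_0}$. It therefore occurs in $\vartheta_{p,w_0}^n$, because $\vartheta_p^n-\vartheta_{np}$ is positive. Minimality of $q$ gives $\ell(\delta_0)\ge0$. Exchanging $\gamma$ and $\gamma'$ gives $\ell(\delta_0)\le0$, which contradicts injectivity. ∎

*Proof of Theorem 3.2(3) and (4).* Let $v$ be any chart. Let $\nu$ be a monomial valuation in the $a_i$ and $v$ with $\mathbb Q$-independent weights. By Definition 2.1(ii), the logarithmic Jacobian of $(a,S)$ with respect to $(a,v)$ is a nonzero constant. Modulo terms of positive valuation, it is the determinant of the leading exponents. So $\nu$ has independent values on $(a,S)$, and it is monomial in those coordinates too.

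By Proposition 5.4,

$$\nu\Big(\sum c_p\vartheta_p\Big)=\min_{c_p\neq0}\nu(\vartheta_p).$$

Let $g$ be a cluster monomial of $v$, and let $\vartheta_p$ occur in $g$. Then $\vartheta_p/g$ is a Laurent polynomial on which every such $\nu$ is non-negative, so it is constant. This proves (4).

Scale every cluster variable to be a positive multiple of a theta function. The $a_i$ and the elements of $S$ already are. Let $f$ be a cluster variable and $v$ a cluster, and choose a monomial $g$ in $v$ with $fg\in A[v]$. The expansion of $fg$ in monomials is its theta expansion, which is positive. So the Laurent expansion of $f$ in $v$ is positive. Finally, each $F_i$ is a monomial times the expansion of $v_i'$, so it is positive too. ∎

**A final remark.** The last proof applies to every chart of $\mathcal A_7$, whether or not it is reached from $S$ by mutations. We do not know whether every chart is reached in this way. Part (5) of Theorem 3.2 concerns only the mutation class of $S$.

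## References

- [Al] Altmann K., Computation of the vector space $T^1$ for affine toric varieties, *J. Pure Appl. Algebra* **95** (1994), 239–259.
- [BCKS] Batyrev V., Ciocan-Fontanine I., Kim B., van Straten D., Conifold transitions and mirror symmetry for Calabi–Yau complete intersections in Grassmannians, *Nuclear Phys. B* **514** (1998), 640–666.
- [Be] Berkovich V., *Spectral theory and analytic geometry over non-Archimedean fields*, Amer. Math. Soc., 1990.
- [BLM] Burcroff A., Lee K., Mou L., Positivity of generalized cluster scattering diagrams, arXiv:2503.03719.
- [CMMM] Cheung M.-W., Magee T., Mandel T., Muller G., Valuative independence and cluster theta reciprocity, arXiv:2505.09585.
- [DD] Daisey O., Ducat T., A Laurent phenomenon for the Cayley plane, *SIGMA* **20** (2024), 033.
- [Du] Ducat T., The 3-dimensional Lyness map and a self-mirror log Calabi–Yau 3-fold, *Manuscripta Math.* **174** (2024), 87–140.
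- [F1] Fei J., Symmetric branching via Laurent phenomenon algebras, arXiv:2609.32425.
- [F2] Fei J., Theta functions and intrinsic mirrors of Laurent phenomenon algebras, arXiv:2611.32571.
- [F3] Fei J., Three-point conformal blocks in type $A$ via theta bases and Laurent phenomenon algebras, arXiv:2612.05264.
- [GLS] Geiß C., Leclerc B., Schröer J., Partial flag varieties and preprojective algebras, *Ann. Inst. Fourier* **58** (2008), 825–876.
- [Gl] Glew R., Positivity for graph Laurent phenomenon algebras, arXiv:2610.08914.
- [GP] Glew R., Pylyavskyy P., Cycle popping and positivity in linear Laurent phenomenon algebras, arXiv:2611.31443.
- [GL] Gonciulea N., Lakshmibai V., Degenerations of flag and Schubert varieties to toric varieties, *Transform. Groups* **1** (1996), 215–248.
- [GHKK] Gross M., Hacking P., Keel S., Kontsevich M., Canonical bases for cluster algebras, *J. Amer. Math. Soc.* **31** (2018), 497–608.
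- [JM] Jonsson M., Mustață M., Valuations and asymptotic invariants for sequences of ideals, *Ann. Inst. Fourier* **62** (2012), 2145–2209.
- [KY] Keel S., Yu T.Y., The Frobenius structure theorem for affine log Calabi–Yau varieties containing a torus, *Ann. of Math.* **198** (2023), 419–536.
- [LP] Lam T., Pylyavskyy P., Laurent phenomenon algebras, *Camb. J. Math.* **4** (2016), 121–162.
- [LS] Lee K., Schiffler R., Positivity for cluster algebras, *Ann. of Math.* **182** (2015), 73–125.
- [Mi] Miura M., Minuscule Schubert varieties and mirror symmetry, arXiv:1301.7632.
- [Pr] Proctor R., Bruhat lattices, plane partition generating functions, and minuscule representations, *European J. Combin.* **5** (1984), 331–350.
- [St] Stanley R., Two poset polytopes, *Discrete Comput. Geom.* **1** (1986), 9–23.
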